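\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}

\def\D{\operatorname{\mathsf{D}}}
\def\db{\operatorname{\mathsf{D^b}}}
\def\ds{\operatorname{\mathsf{D_{sg}}}}
\def\dx{\operatorname{dx}}
\def\edim{\operatorname{edim}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}
\def\pd{\operatorname{pd}}
\def\Sing{\operatorname{Sing}}
\def\Spec{\operatorname{Spec}}
\def\Supp{\operatorname{Supp_{sg}}}
\def\V{\operatorname{V}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\fa{\mathfrak{a}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
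\def\OO{\mathcal{O}}
\def\T{\mathcal{T}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}

\begin{document}
\title{Uniform dominance of Golod rings along closed subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Kobayashi and Mifune proved that every nonzero object of the singularity category of a Golod local ring $R$ builds the residue field $k$ with at most $\edim R$ extensions. We extend this from the closed point to closed subsets. If $R/\fa$ is excellent and $R$ is Golod at each prime containing $\fa$, then a fixed number of extensions suffices to build every finitely generated $R/\fa$-module from every object whose support contains $\V(\fa)$. Hence the singularity category of an excellent local ring with Golod localizations has finite Orlov spectrum, whether or not the singularity is isolated. For complete equicharacteristic hypersurfaces we also prove that $\langle k\rangle_n\subseteq\langle X\rangle_{\edim R+2n-1}$ for all $X\ne0$, and that this is optimal to within one.
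\end{abstract}
\maketitle

\section{Introduction}
Takahashi \cite{T2026} calls a commutative noetherian local ring $(R,\m,k)$ uniformly dominant if every nonzero object $X$ of the singularity category $\ds(R)$ builds $k$ with a number of extensions independent of $X$. The least such number is the dominant index $\dx(R)$.
Answering questions from \cite{KT2026,T2023}, Kobayashi and Mifune \cite{KM2026} proved that $\dx(R)\le\edim R$ when $R$ is Golod. In the notation recalled in Section 2, this means that $k\in\langle X\rangle_{\edim R+1}$ for all $X\ne0$.

Such a bound controls only the objects supported at the closed point. Accordingly, the bounds on Orlov spectra due to Ballard, Favero and Katzarkov \cite{BFK2012} and Takahashi \cite{T2026} require an isolated singularity.
Our main theorem replaces $\m$ by an arbitrary ideal. Write $\Supp X$ for the set of primes $\p$ such that $X_\p\ne0$ in $\ds(R_\p)$.

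\begin{thm}[Corollaries \ref{cor_main} and \ref{cor_orlov}]\label{int1}
Let $R$ be a local ring.
\begin{enumerate}[\rm(1)]
\item
Let $\fa$ be a proper ideal such that $R/\fa$ is excellent and $R_\p$ is Golod for all $\p\in\V(\fa)$.
Then there is an integer $n$ such that every bounded complex of finitely generated $R/\fa$-modules belongs to $\langle X\rangle_n^{\ds(R)}$ for every $X\in\ds(R)$ with $\V(\fa)\subseteq\Supp X$.
For $\fa=\m$ one can take $n=\edim R+1$.
\item
If $R$ is excellent and $R_\p$ is Golod for all primes $\p$, then $\ds(R)$ has finite Orlov spectrum.
\end{enumerate}
\end{thm}

The case $\fa=\m$ of (1) is the theorem of \cite{KM2026}. Each $R_\p$ may also be Burch, or have quasi-decomposable maximal ideal, instead of being Golod.

Theorem \ref{int1} does not follow by applying \cite{KM2026} to each $R_\p$. That builds $R/\p$ from $X$ only up to a denominator which depends on $X$, and gives no control over the cost of removing it. The point of the proof is that one denominator serves for all $X$.

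\begin{thm}[Theorem \ref{denom}]\label{int2}
Let $R$ be a complete local ring, and $\p$ a prime ideal such that $R_\p$ is Golod. Put $e=\edim R$ and $d=\max\{1,\dim R/\p\}$.
Then there is $g\in R\setminus\p$ such that, for every finitely generated $R$-module $M$ with $\pd_{R_\p}M_\p=\infty$, multiplication by $g$ on $R/\p$ factors through an object of $\langle\Omega^{e+1}M\rangle_{d(e+1)}^{\db(R)}$.
\end{thm}

At the closed point, iterating the theorem of \cite{KM2026} gives $\langle k\rangle_n\subseteq\langle X\rangle_{(e+1)n}$. For hypersurfaces we replace this product by a sum.

\begin{thm}[Theorem \ref{add} and Proposition \ref{sharp}]\label{int3}
Let $R=k[\![x_1,\dots,x_e]\!]/(f)$, where $k$ is a field and $0\ne f\in(x_1,\dots,x_e)^2$. Then for all $0\ne X\in\ds(R)$ and $n\ge1$ one has
\[
\langle k\rangle_n^{\ds(R)}\subseteq\langle X\rangle_{e+2n-1}^{\ds(R)}.
\]
As a bound in terms of $e$ and $n$, the number $e+2n-1$ is optimal for $n=1$, and is within one of optimal for all $n$ when $e\ge2$.
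\end{thm}

For an isolated hypersurface singularity whose Tjurina algebra has Loewy length $\ell$, this bounds the Orlov spectrum by $e+4\ell-2$. The bound in \cite{BFK2012} is $2(e+1)\ell-1$.

We do not know whether Theorem \ref{int3} holds for all Golod rings, and our proof gives no explicit $n$ in Theorem \ref{int1}(1) for general $\fa$. Remark \ref{appl} shows that $n$ must depend on $\fa$, even for radical ideals, and that the hypothesis at the nonmaximal primes cannot be dropped.

\section{Uniform denominators and uniform generation}
\begin{conv}
We fix a commutative noetherian local ring $(R,\m,k)$, put $e=\edim R$, and write $K$ for the Koszul complex on a minimal generating set of $\m$.
Complexes are indexed homologically. For a ring or dg algebra $A$, the derived category of all (dg) modules is $\D(A)$.
The bounded derived category of finitely generated $R$-modules is $\db(R)$, and $\ds(R)$ is its quotient by the perfect complexes.
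\end{conv}

We write $C_{\le n}$ and $C_{>n}=C/C_{\le n}$ for the hard truncations of a complex $C$, and $\tau_{\ge n}C$ for the soft one. We shall use the fact that
\begin{equation}\tag{V}
\Hom_{\D(R)}(C,C')=0\quad\text{if $H_i(C)=0$ for $i\le n$ and $H_i(C')=0$ for $i>n$.}
\end{equation}
For classes $\X,\Y$ in a triangulated category $\T$, the class $\X\ast\Y$ consists of the middle terms of triangles $X\to Z\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$. For $X\in\T$, let $\langle X\rangle_1^\T$ consist of the direct summands of finite direct sums of shifts of $X$. Then $\langle X\rangle_n^\T$ consists of the direct summands of objects in the $n$-fold $\ast$-product of $\langle X\rangle_1^\T$.

Golodness will be used only through the following condition on $R$, which forces $R$ to be singular.
\begin{equation}\tag{$\ast$}
\text{There is a morphism $k[1]\to K$ in $\db(R)$ which is nonzero on $H_1$.}
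\end{equation}
Let $P_C(t)=\sum_i\dim_k\Ext_R^i(C,k)t^i$ and $h(t)=\sum_{i\ge1}\dim_kH_i(K)t^i$. The ring $R$ is {\em Golod} if $P_k(t)(1-th(t))=(1+t)^e$.
It is {\em Burch} \cite{DKT2020} if the quotient of $\widehat R$ by some maximal regular sequence has the form $Q/I$, with $(Q,\n)$ regular and $\n(I:\n)\ne\n I$.
The ideal $\m$ is {\em quasi-decomposable} \cite{NT2020} if the quotient of $R$ by some regular sequence has decomposable maximal ideal.

\begin{lem}\label{star}
\begin{enumerate}[\rm(1)]
\item
Let $R$ be singular. If $R$ is Golod or Burch, or if $\m$ is quasi-decomposable, then $R$ satisfies $(\ast)$.
\item
Condition $(\ast)$ ascends along flat local homomorphisms with regular closed fiber.
\item
If $R$ satisfies $(\ast)$, then the morphism in $(\ast)$ can be chosen in $\D(K)$.
\end{enumerate}
\end{lem}
\begin{proof}
We begin with an observation for singular $R$. Let $R'$ be the quotient of $R$ or $\widehat R$ by a possibly empty regular sequence, and let $K'$ be the Koszul complex on any finite generating set of its maximal ideal.
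In $\D(R)$, the complex $K'$ is the direct sum of $K$ and copies of $K[j]$ with $j\ge1$.
Every morphism $k\to K$ is zero on $H_0$, since otherwise $k$ would be a summand of a perfect complex.
So $(\ast)$ holds as soon as some morphism $k[1]\to K'$ is nonzero on $H_1$.

(1) Let $R$ be Golod, and put $C=\tau_{\ge1}K$. The Koszul complex embeds in the minimal free resolution of $k$ as a degreewise direct summand. Hence the triangle $C\to K\to k\to C[1]$ gives
\[
tP_C(t)=P_k(t)-(1+t)^e=th(t)P_k(t).
\]
By \cite[Theorem 2.1]{KM2026}, a complex $C\in\db(R)$ whose homology is killed by $\m$ is isomorphic to $\bigoplus_iH_i(C)[i]$ if $P_C(t)=P_k(t)\sum_i\dim_kH_i(C)t^i$. As $H_1(K)\ne0$, condition $(\ast)$ follows.

Let $R$ be Burch, with $R'=Q/I$ as in the definition. Form $K'$ on a regular system of parameters $(x_i)$ of $Q$, with basis $(\xi_i)$ of $K'_1$. Choose $c\in(I:\n)$ and $i$ with $cx_i\notin\n I$. Then $c\xi_i$ is a cycle killed by $\n$, and its class in $H_1(K')\cong I/\n I$ is nonzero.

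Finally, let the maximal ideal of $R'$ be $\m'=I\oplus J$ with $I,J\ne0$. Form $K'$ on the union of minimal generating sets of $I$ and $J$, and choose basis elements $\xi,\eta\in K'_1$ with differentials $x\in I$ and $y\in J$. The exact sequence
\[
0\to K'\to K'/IK'\oplus K'/JK'\to k\otimes K'\to0
\]
gives a morphism $k\otimes K'\to K'[1]$. On the summand $k[2]$ spanned by $\xi\wedge\eta$, it sends the generator to the class of $\pm x\eta$. This class is nonzero, because boundaries give alternating tensors in $\m'/\m'^2\otimes\m'/\m'^2$, and $x\otimes y$ is not alternating.

(2) Let $R\to(R'',\m'',l)$ be such a homomorphism, and suppose that $R$ satisfies $(\ast)$. Then $R''$ is singular. Let $L$ be the Koszul complex over $R''$ on lifts of a regular system of parameters of the fiber. Since $k\otimes_RL\simeq l$, we have $H_i(C\otimes_RL)\cong H_i(C)\otimes_kl$, naturally in those $C\in\db(R)$ whose homology is killed by $\m$. Tensoring the morphism in $(\ast)$ with $L$ thus gives a morphism $l[1]\to K\otimes_RL$ which is nonzero on $H_1$. Now apply the observation to $R''$.

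(3) The acyclic closure $A$ of $k$ contains $K$ as the subalgebra generated by the variables of degree one, and $k\otimes_RA$ has zero differential \cite[Theorem 6.3.5]{A1998}. Killing $\m$, the variables of degree at least two and their divided powers gives a $K$-linear chain map $A\to k\otimes_RK$ with $1\mapsto1$. This is a morphism $k\to k\otimes_RK$ in $\D(K)$. Compose its shift with the morphism $k[1]\otimes_RK\to K$ adjoint to the one in $(\ast)$.
\end{proof}

The next proposition is the main step. It turns a pairing between a cycle and a cocycle into a factorization through a syzygy, with a denominator that does not depend on the module.

\begin{prop}\label{key}
Let $R$ be complete, let $\p$ be a prime ideal such that $R_\p$ satisfies $(\ast)$, and put $S=R/\p$. Then there is $0\ne g\in S$ with the following property.

Let $F$ be the minimal free resolution of a finitely generated $R$-module $M$, and $B$ a finitely generated $S$-algebra. Let $z\in F_e\otimes_RB$ be a cycle, and $\beta:F_e\otimes_RB\to B$ a $B$-linear map vanishing on boundaries. Then multiplication by $g\beta(z)$ on $B[e+2]$ factors in $\D(R)$ through $F_{>e}\otimes_RP$, for some complex $P$ of free $R$-modules concentrated in degrees $0,\dots,e$.
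\end{prop}
\begin{proof}
Let $\kappa$ be the fraction field of $S$. As $R$ is singular, we have $e\ge1$.

{\em Step 1: a presentation which is minimal at $\p$.}
Write $R=Q/I$ with $Q$ a complete regular local ring of dimension $e$, and let $\mathfrak P\subseteq Q$ be the preimage of $\p$. Choose $h_1,\dots,h_r\in I$ whose classes form a basis of the image of $I_{\mathfrak P}$ in $\mathfrak PQ_{\mathfrak P}/\mathfrak P^2Q_{\mathfrak P}$. Put $T=Q/(h_1,\dots,h_r)$, $J=IT$ and $\q=\mathfrak PT$. Then $R=T/J$, the ring $T_\q$ is regular, and $J_\q\subseteq\q^2T_\q$.

We claim that some $a\in T\setminus\q$ annihilates $\Ext_T^{e+1}(N,-)$ for every countably generated $T$-module $N$. If $r=0$, take $a=1$. Otherwise $\dim T<e$. By \cite[Theorem 1.1]{K2024}, the singular locus of an excellent local ring $T$ is defined by the common annihilator of the modules $\Ext_T^{\dim T+1}(N',N'')$ with $N',N''$ finitely generated. Pick $a_0\notin\q$ in this annihilator. By dimension shifting and direct limits, $a_0$ kills $\Ext_T^i(N',N'')$ for all $i\ge e$, all finitely generated $N'$ and arbitrary $N''$. Write $N$ as an increasing union of finitely generated submodules $N_j$. The exact sequence
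\[
0\to\varprojlim\nolimits^1\Ext_T^e(N_j,N'')\to\Ext_T^{e+1}(N,N'')\to\varprojlim\Ext_T^{e+1}(N_j,N'')\to0
\]
shows that $a=a_0^2$ works.

{\em Step 2: the choice of $g$.}
Let $A$ be a Tate resolution of $S$ over $T$, with $A_0=T$ and each $A_i$ finite free. We choose it to contain the Koszul complex on elements of $\q$ which form a regular system of parameters of $T_\q$. Put $E=R\otimes_TA$. As $J_\q\subseteq\q^2T_\q$, these elements minimally generate $\p R_\p$, and their Koszul complex over $R_\p$ maps to $E_\p$ by a quasi-isomorphism of dg algebras. By Lemma \ref{star}(3), some morphism $\kappa[1]\to E_\p$ in $\D(E_\p)$ is nonzero on $H_1$.

Put $E'=E/\tau_{\ge e+1}E$. This dg module is bounded, and $S$ has a semifree resolution over $E$ with finitely many basis elements in each degree. Hence $\Hom_{\D(E)}(S[1],E')$ commutes with localization. Clearing denominators, we get a morphism $s_0:S[1]\to E'$ in $\D(E)$ which sends $1$ to
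\[
f\otimes1\in J\otimes_TS=\Tor_1^T(R,S)=H_1(E'),
\]
where $f\in J$ has nonzero image in $J\otimes_T\kappa$. Choose a $T$-linear map $\lambda:J\to S$ with $\lambda(f)\ne0$, and put $g=a\lambda(f)$.

{\em Step 3: the complex $P$.}
Let $L\to B$ be a nonnegatively graded semifree resolution over $A$. It is a free resolution over $T$. Put $\overline L=R\otimes_TL=E\otimes_AL$ and $P=\overline L_{\le e}$. We construct a morphism $s:B[1]\to P$ in $\D(R)$ such that the induced map
\begin{equation}\label{eq_s}
B\to H_1(P)\to H_1(\overline L)=J\otimes_TB\quad\text{is}\quad b\mapsto af\otimes b.
\end{equation}
Applying $-\otimes_AL$ to $s_0$ gives a morphism $s_1:B[1]\to E'\otimes_AL$ in $\D(R)$. The surjection $\overline L\to E'\otimes_AL$ has kernel concentrated in degrees at least $e+1\ge2$, so it is bijective on $H_1$. Naturality with respect to a chain map $A\to L$ which sends $1$ to a lift of $b$ shows that $H_1(s_1)(b)=f\otimes b$.

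By Step 1, $a$ kills the morphism $L\to L_{>e}$ in $\D(T)$. Hence multiplication by $a$ on $L$ factors through the inclusion of $L_{\le e}$. Tensoring with $R$, we get $\gamma:\overline L\to P$ whose composite with $P\to\overline L$ is multiplication by $a$. By (V), $\gamma$ factors through a morphism $\gamma':E'\otimes_AL\to P$. Then $s=\gamma's_1$ satisfies \eqref{eq_s}.

{\em Step 4: the factorization.}
The cycle $z$ defines a chain map $B[e]\to F_{\le e}\otimes_RB$. Composing its shift with $F_{\le e}\otimes s$, we obtain $w:B[e+1]\to F_{\le e}\otimes_RP$. Consider the triangle
\[
F_{\le e}\otimes_RP\to F\otimes_RP\to F_{>e}\otimes_RP\xrightarrow{\partial}(F_{\le e}\otimes_RP)[1].
\]
The complex $F\otimes_RP\simeq M\otimes_RP$ has no homology above degree $e$. By (V), there is a morphism $u:B[e+2]\to F_{>e}\otimes_RP$ with $\partial u=w[1]$.

The morphism in the other direction comes from Eisenbud's construction of operators \cite{E1980}. Lift $(F,d_F)$ to a graded free $T$-module $\widetilde F$ with an endomorphism $\widetilde d$ of degree $-1$. Its square maps $\widetilde F$ into $J\widetilde F=\widetilde F\otimes_TJ$ and commutes with $\widetilde d$. So it induces a chain map of degree $-2$
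\[
\chi:F\otimes_RB\to F\otimes_R(J\otimes_TB).
\]
Write $\lambda$ also for the induced chain map $F\otimes_R(J\otimes_TB)\to F\otimes_RB$. Then $\beta\lambda\chi:F_{e+2}\otimes_RB\to B$ vanishes on boundaries, and we get a morphism
\[
v:F_{>e}\otimes_RP\to F_{>e}\otimes_RB\xrightarrow{\beta\lambda\chi}B[e+2].
\]

It remains to compute $vu$ on homology. Put $L'=\operatorname{Ker}(L_0\to B)$, and let $W$ be the complex $L'/JL'\to L_0/JL_0$ in degrees $1,0$. The natural map $\overline L\to W$ is bijective on $H_0$ and $H_1$, and $H_1(W)=JL_0/JL'=J\otimes_TB$. Fix $b\in B$. Represent the image of $u(b)$ in $H_{e+2}(F_{>e}\otimes_RW)$ by a cycle
\[
(y_0,y_1)\in(F_{e+2}\otimes_RW_0)\oplus(F_{e+1}\otimes_RW_1).
\]
The image $y$ of $y_0$ in $F_{e+2}\otimes_RB$ is a cycle, and $vu(b)=\beta\lambda\chi(y)$. The complex $F_{\le e}\otimes_RW$ has no nonzero boundaries in degree $e+1$. Hence $\partial u=w[1]$ and \eqref{eq_s} give
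\[
d_Fy_1=\pm\,af\otimes bz\quad\text{in }F_e\otimes_RH_1(W)=J\otimes_T(F_e\otimes_RB).
\]
Lift $y_0$ to $\widetilde y\in\widetilde F_{e+2}\otimes_TL_0$. As $y$ is a cycle, $\widetilde d\,\widetilde y$ lies in $\widetilde F_{e+1}\otimes_TL'$. Its class $y_1'\in F_{e+1}\otimes_RW_1$ satisfies $d_Fy_1'=\chi(y)$ by the definition of $\chi$. Moreover $d_Wy_1'=d_Fy_0=\pm d_Wy_1$, so $y_1'\mp y_1$ lies in $F_{e+1}\otimes_RH_1(W)$. Therefore $\chi(y)$ differs from $\pm af\otimes bz$ by a boundary of $F\otimes_R(J\otimes_TB)$. Applying $\beta\lambda$ gives $vu(b)=\pm g\beta(z)b$, with a sign independent of $b$.
\end{proof}

Over $S$ itself, the elements $\beta(z)$ may generate a very small ideal. We shall make it the unit ideal on the charts of a birational model, and return to $S$ through a \v Cech complex. This follows the pattern of the proofs of the Brian\c con--Skoda theorem in \cite{LT1981,MMRS2025}. The next lemma, proved by an argument familiar from the theory of test ideals, controls the return.

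\begin{lem}\label{test}
Let $S$ be a complete local domain. There is $0\ne g\in S$ such that, for every integral scheme $Z$ proper and birational over $\Spec S$, multiplication by $g$ on $S$ factors in $\D(S)$ through $\mathbf R\Gamma(Z,\OO_Z)$.
\end{lem}
\begin{proof}
Choose a complete regular local subring $(S_0,\m_0)$ over which $S$ is finite. Put $\omega=\mathbf R\!\Hom_{S_0}(S,S_0)\in\db(S)$ and $H=\Hom_{\D(S)}(S,\omega)=\Hom_{S_0}(S,S_0)$. Let $H_Z\subseteq H$ be the submodule of morphisms which factor through $S\to\mathbf R\Gamma(Z,\OO_Z)$.

As $S_0$ is regular and $Z\to\Spec S_0$ is proper and surjective, the map $S_0\to\mathbf R\Gamma(Z,\OO_Z)$ splits in $\D(S_0)$ by Bhatt's theorem \cite[Theorem 1.2]{B2018}. By adjunction, $H_Z$ contains a map sending $1$ to $1$, so $H_Z\nsubseteq\m_0H$.

Any two of the schemes $Z$ are dominated by a third, so the $H_Z$ form a downward directed family. Suppose that their intersection is zero. Then the Matlis dual $H^\vee$ over $S_0$ is the directed union of the modules $(H/H_Z)^\vee$. One of them contains the finite length module $(H/\m_0H)^\vee$, which gives the contradiction $H_Z\subseteq\m_0H$.

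Hence some $\phi\ne0$ lies in every $H_Z$. Since $H$ is torsion-free and $\omega$ is generically isomorphic to $S$, there is a morphism $\psi:\omega\to S$ with $\psi\phi\ne0$. Take $g=\psi\phi$.
\end{proof}

Fix a finitely generated $R$-module $N$. Let $\X_1(N)\subseteq\D(R)$ consist of the finite direct sums of objects $N^{(\Lambda)}[i]$, where $\Lambda$ is any set, and let $\X_n(N)$ be its $n$-fold $\ast$-product. Part (2) below is a variant of \cite[Proposition 2.2.4]{BV2003}.

\begin{lem}\label{glue}
\begin{enumerate}[\rm(1)]
\item
Let $C'\to C\to C''\xrightarrow{\delta}C'[1]$ be a triangle in $\D(R)$, and let $a',a''\in R$. If $a'1_{C'}$ and $a''1_{C''}$ factor through objects of $\X_m(N)$ and $\X_n(N)$ respectively, then $(a'a'')^21_C$ factors through an object of $\X_{m+n}(N)$.
\item
Every morphism from an object $C\in\db(R)$ to an object $U\in\X_n(N)$ factors through an object of $\langle N\rangle_n^{\db(R)}$.
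\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $C'\xrightarrow{q'}U'\xrightarrow{p'}C'$ and $C''\xrightarrow{q''}U''\xrightarrow{p''}C''$ be the factorizations. Form a triangle $U'\to U\to U''\to U'[1]$ whose last map is $q'[1]\delta p''$. The pairs $(a''q',q'')$ and $(p',a'p'')$ extend to morphisms of triangles, with middle components $C\to U$ and $U\to C$. Let $\phi$ be their composite. Then $\phi-a'a''$ is part of an endomorphism of the given triangle with zero outer components, so its square is zero. Thus $(a'a'')^2=\phi(2a'a''-\phi)$ factors through $U$.

(2) The case $n=1$ holds because $\Hom(C,N^{(\Lambda)}[i])=\Hom(C,N[i])^{(\Lambda)}$. For $n>1$, take a triangle $U'\to U\to U''\to U'[1]$ with $U'\in\X_{n-1}(N)$ and $U''\in\X_1(N)$. The map $C\to U''$ factors through some $V''\in\langle N\rangle_1$. Form a triangle $C'\to C\to V''\to C'[1]$. The composite $C'\to U$ factors through $U'$, and so, by induction, through some $V'\in\langle N\rangle_{n-1}$. Hence $C\to U$ factors through the homotopy pushout of $V'\leftarrow C'\to C$, which is an extension of $V''$ by $V'$.
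\end{proof}

\begin{thm}\label{denom}
Let $R$ be complete, and $\p$ a prime ideal such that $R_\p$ satisfies $(\ast)$. Put $d=\max\{1,\dim R/\p\}$. Then there is $g\in R\setminus\p$ such that, for every finitely generated $R$-module $M$ with $\pd_{R_\p}M_\p=\infty$, multiplication by $g$ on $R/\p$ factors through an object of $\langle\Omega^{e+1}M\rangle_{d(e+1)}^{\db(R)}$.
\end{thm}
\begin{proof}
Put $S=R/\p$, with fraction field $\kappa$. Let $g_1,g_2\in R\setminus\p$ lift the elements given by Proposition \ref{key} and Lemma \ref{test}. Let $F$ be the minimal free resolution of $M$, and put $N=\Omega^{e+1}M$. Since $F_{>e}\simeq N[e+1]$, the complex $F_{>e}\otimes_RP$ in Proposition \ref{key} belongs to $\X_{e+1}(N)$.

Let $V_1\subseteq V_2\subseteq F_e\otimes_R\kappa$ be the spaces of boundaries and cycles. We have $V_2/V_1=\Tor_e^{R_\p}(M_\p,\kappa)\ne0$. This flag is a $\kappa$-point of a flag scheme of $F_e\otimes_RS$. Its closure $Z$, with the reduced structure, is integral, projective and birational over $\Spec S$.

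Let $\Spec B$ be a nonempty affine open subset of $Z$. The tautological flag gives direct summands $V_{1,B}\subseteq V_{2,B}$ of $F_e\otimes_RB$ with generic fibers $V_1\subseteq V_2$. As $B$ is a domain with fraction field $\kappa$, all boundaries lie in $V_{1,B}$, and $V_{2,B}$ consists of cycles. The module $V_{2,B}/V_{1,B}$ is projective of positive rank, so its trace ideal is $B$. Hence there are finitely many cycles $z_j$ and $B$-linear maps $\beta_j:F_e\otimes_RB\to B$ vanishing on boundaries such that $\sum_j\beta_j(z_j)=1$. By Proposition \ref{key}, the map $g_11_B$ factors through an object of $\X_{e+1}(N)$.

The closed fiber of $Z$ has dimension at most $d-1$. In a projective embedding of $Z$, choose $d$ forms of positive degree with no common zero on this fiber. Their nonvanishing loci are affine, and they cover $Z$ by properness. The alternating \v Cech complex of this cover represents $\mathbf R\Gamma(Z,\OO_Z)$. It has $d$ terms, each a finite direct sum of rings $B$ as above. Apply Lemma \ref{glue}(1) to its hard truncations. We find that multiplication by $g_1^m$ on $\mathbf R\Gamma(Z,\OO_Z)$ factors through an object of $\X_{d(e+1)}(N)$, where $m$ depends only on $d$.

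By Lemma \ref{test}, the same holds for multiplication by $g=g_1^mg_2$ on $S$. The element $g$ does not depend on $M$, and Lemma \ref{glue}(2) completes the proof.
\end{proof}

Theorems \ref{int1}(1) and \ref{int2} are vacuous if one of the localizations in question is regular. So, by Lemma \ref{star}(1), Theorem \ref{int2} is proved, and Theorem \ref{int1} is contained in the next two corollaries.

\begin{cor}\label{cor_main}
Let $\fa$ be a proper ideal such that $R/\fa$ is excellent and $R_\p$ satisfies $(\ast)$ for all $\p\in\V(\fa)$. Then there is an integer $n$ such that the following hold for all $C\in\db(R/\fa)$.
\begin{enumerate}[\rm(1)]
\item
One has $C\in\langle\Omega^{e+1}M\rangle_n^{\db(R)}$ for every finitely generated $R$-module $M$ with $\V(\fa)\subseteq\Supp M$.
\item
One has $C\in\langle X\rangle_n^{\ds(R)}$ for every $X\in\ds(R)$ with $\V(\fa)\subseteq\Supp X$.
\end{enumerate}
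For $\fa=\m$ one can take $n=e+1$.
\end{cor}
\begin{proof}
Every object of $\ds(R)$ is a shift of a module $M$, and hence of $\Omega^{e+1}M$ \cite[Lemma 2.4]{DT2015}. So it suffices to prove (1).

The formal fibers of $R/\fa$ are regular. By Lemma \ref{star}(2), the hypotheses pass to $\widehat R$ and $\fa\widehat R$. The condition on $M$ passes to $\widehat M$ by flatness. By a theorem of Letz \cite[Section 2]{L2021}, objects $C,N\in\db(R)$ satisfy $C\in\langle N\rangle_n$ if and only if $\widehat R\otimes_RC\in\langle\widehat R\otimes_RN\rangle_n$. Thus we may assume that $R$ is complete.

Call $C\in\db(R)$ {\em good} if there is an $n$ such that $C\in\langle\Omega^{e+1}M\rangle_n$ for all $M$ as in (1). The good objects form a thick subcategory. We show by induction on dimension that $S=R/\p$ is good for each $\p\in\V(\fa)$.

Take $g$ and $d$ as in Theorem \ref{denom}. The module $S/gS$ has a finite filtration with factors $R/\p'$, where $\p'\supsetneq\p$. So it is good, say with bound $m$. Given $M$, Theorem \ref{denom} provides a triangle
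\[
U\to S\xrightarrow{c}U'\to U[1]
\]
with $U\in\langle\Omega^{e+1}M\rangle_{d(e+1)}$ and $gc=0$. Hence $c$ factors through $S\to S/gS$, and $S$ is a direct summand of the homotopy pullback of $S\to U'\leftarrow S/gS$. This pullback is an extension of $S/gS$ by $U$. Thus $S\in\langle\Omega^{e+1}M\rangle_{d(e+1)+m}$, and $S$ is good.

It follows that every object of $\db(R/\fa)$ is good. By Aoki's theorem \cite{A2021}, the bounded derived category of an excellent ring of finite dimension has a strong generator. So $\db(R/\fa)=\langle G\rangle_l$ for some $G$ and $l$. As $G$ is good, one $n$ works for all $C$. If $\fa=\m$, then $d=1$, $m=0$ and $\db(k)=\langle k\rangle_1$, which gives $n=e+1$.
\end{proof}

The {\em generation time} of $X\in\T$ is the least $t$ with $\T=\langle X\rangle_{t+1}^\T$. The {\em Orlov spectrum} of $\T$ is the set of finite generation times of its objects.

\begin{cor}\label{cor_orlov}
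Let $R$ be excellent, and assume that $R_\p$ satisfies $(\ast)$ for all $\p\in\Sing R$. Then there is an integer $n$ such that $\ds(R)=\langle X\rangle_n$ for every $X$ with $\Supp X=\Sing R$. In particular, the Orlov spectrum of $\ds(R)$ is finite.
\end{cor}
\begin{proof}
We may assume that $R$ is singular. By \cite{A2021}, we have $\ds(R)=\langle G\rangle_l$ for some $G\in\db(R)$ and some $l$. Let $\fa=(a_1,\dots,a_r)$ be the common annihilator of the modules $\Ext_R^{\dim R+1}(M,N)$ with $M,N$ finitely generated. Then $\fa$ annihilates every object of $\ds(R)$, and $\V(\fa)=\Sing R$ by \cite[Theorem 1.1]{K2024}.

Tensoring with the Koszul complex on one $a_i$ at a time, we see that $G$ is a direct summand of $K(a_1,\dots,a_r)\otimes_RG$ in $\ds(R)$. The finitely many nonzero homology modules of this complex are $R/\fa$-modules. The first assertion now follows from Corollary \ref{cor_main}. An object of finite generation time builds $R/\p$ for every $\p$, so its support is $\Sing R$. This proves the second assertion.
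\end{proof}

\begin{rem}\label{appl}
The first two items below apply Corollary \ref{cor_orlov} to non-isolated singularities. The last two concern the form of Theorem \ref{int1}(1).
\begin{enumerate}[\rm(1)]
\item
Let $R=Q/(f_1,\dots,f_c)^s$, where $Q$ is an excellent regular local ring, $f_1,\dots,f_c$ is a regular sequence, and $s\ge2$. All localizations of $R$ are singular, and they are Golod by \cite[Corollary 3.3]{GS1980}. Their uniform dominance is noted in \cite[Remark 2.5(5)]{KM2026}. We obtain that $\ds(R)$ has finite Orlov spectrum.
\item
Let $R$ be the local ring at the vertex of the variety defined over a field by the maximal minors of a generic $m\times n$ matrix, where $2\le m\le n$. It is Golod because the Eagon--Northcott resolution is linear \cite{HRW1999}. Each singular localization of $R$ is a flat local extension, with regular closed fiber, of a ring of the same kind. By Lemma \ref{star} and Corollary \ref{cor_orlov}, the Orlov spectrum of $\ds(R)$ is finite. The singularity is not isolated when $m\ge3$.
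\item
It is not enough that $R$ itself be Golod. The ring $R=k[\![t,x,y]\!]/(tx^2,ty^2)$ has codepth two and is not a complete intersection, so it is Golod \cite[Proposition 5.3.4]{A1998}. Let $\p=(x,y)$ and $X=R/(x)$. Over $R_\p$, all Betti numbers of $X_\p$ are equal to one, while those of the residue field are unbounded. Hence $\V(\p)\subseteq\Supp X$, but $R/\p\notin\langle X\rangle_n^{\ds(R)}$ for every $n$.
\item
No single $n$ works for all radical ideals. Let $R=\mathbb C[\![x,y,z]\!]/(z^2)$ and $\p_j=(z,y-jx)$. Put $\fa=\p_1\cap\dots\cap\p_m$ and $X=\bigoplus_{j=1}^mR/\p_j$, so that $\Supp X=\V(\fa)$. Suppose that $R/\fa\in\langle X\rangle_n^{\ds(R)}$. Tensoring with the Koszul complex on $x$ shows that $N=R/(x,y^m,z)$ lies in $\langle k\rangle_n^{\ds(R)}$. So $y^n$ annihilates $\Tor_i^R(N,R/(z))\cong N$ for large $i$, and $n\ge m$.
\end{enumerate}
\end{rem}

\section{Hypersurfaces and an additive bound}
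In this section $Q=k[\![x_1,\dots,x_e]\!]$ has maximal ideal $\n$, and $R=Q/(f)$ with $0\ne f\in\n^2$. We write $K^Q$ for the Koszul resolution of $k$ over $Q$. Generation is taken in $\ds(R)$.

A {\em factorization} is a finitely generated $\mathbb Z/2$-graded $Q$-module $Y$ with an odd endomorphism $d_Y$ such that $d_Y^2=f$. It is a {\em matrix factorization} if $Y$ is free, and {\em reduced} if $d_Y(Y)\subseteq\n Y$. For a matrix factorization $U$, let $[U,Y]$ be the homology of the $\mathbb Z/2$-graded complex $\Hom_Q(U,Y)$.

We use the following standard facts; see \cite{D2011,E1980}. The homotopy category of matrix factorizations is equivalent to $\ds(R)$, compatibly with tensoring by bounded complexes of finite free $Q$-modules. Every object has a reduced representative. If an $R$-module $N$ is viewed as a factorization with zero differential, then $[U,N]$ computes the morphisms from $U$ to $N$ and $N[1]$ in $\ds(R)$.

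\begin{thm}\label{add}
One has $\langle k\rangle_n\subseteq\langle X\rangle_{e+2n-1}$ for all $0\ne X\in\ds(R)$ and $n\ge1$.
\end{thm}
\begin{proof}
Represent $X$ and $Y\in\langle k\rangle_n$ by reduced matrix factorizations, and put $\overline Y=Y/\n^nY$.

Let $E^j$ be the minimal free resolution of $\n^j$ over $Q$. Over the polynomial ring, $(x_1,\dots,x_e)^j$ has a linear resolution. Hence the inclusion $\n^{j+1}\subseteq\n^j$ lifts to a chain map $E^{j+1}\to\n E^j\subseteq E^j$. The natural transformation $-\otimes_QE^{j+1}\to-\otimes_QE^j$ of exact endofunctors of $\ds(R)$ therefore vanishes on $\langle k\rangle_1$. By the ghost lemma \cite[Lemma 4.11]{R2008}, a composite of $n$ such transformations vanishes on $\langle k\rangle_n$. So $Y\otimes_QE^n\to Y$ is zero, and $Y$ is a direct summand of $Y\otimes_QL$, where $L$ is the minimal free resolution of $Q/\n^n$. Moreover $[U,Y\otimes_QL]\cong[U,\overline Y]$, naturally in $U$.

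Write $X=Q\otimes_kV$ with $V\ne0$, and view its differential as a matrix $d_X(x)$ of power series, with $d_X(0)=0$. Let $\Lambda$ be the exterior algebra over $k$ on $\theta_1,\dots,\theta_e$, and let $\iota_1,\dots,\iota_e$ be the dual contractions. Put
\[
Z=Q\otimes_kV\otimes_k\Lambda\otimes_k\overline Y.
\]
This is a finite free $Q$-module through the first factor. Let $y_i$ act on $Z$ as multiplication by $x_i$ on the last factor. As the $y_i$ act nilpotently, $Z$ is a module over $k[\![x,y]\!]$.

Every monomial of $f(u+y)-f(u)-f(y)$ involves both some $u_i$ and some $y_j$. So we can write
\[
f(x)-f(x-y)-f(y)=\sum_{i=1}^e(x_i-y_i)g_i\quad\text{with }g_i\in(y_1,\dots,y_e).
\]
With the usual sign rule for tensor products, define
\[
d_Z=d_X(x-y)+\sum_{i=1}^e\bigl((x_i-y_i)\iota_i+g_i\theta_i\bigr)+d_{\overline Y}.
\]
The three terms anticommute, and their squares are $f(x-y)$, $\sum_i(x_i-y_i)g_i$ and $f(y)$. Thus $Z$ is a matrix factorization of $f(x)$.

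We first show that $Y$ is a direct summand of $Z$. Let $\rho:Z\to V\otimes_k\overline Y$ kill $\Lambda^{>0}$ and send $q\otimes v\otimes1\otimes m$ to $v\otimes qm$. It kills $(x_i-y_i)Z$ for each $i$. As $d_X(0)=0$, it is a morphism of factorizations. Filter both sides by the submodules $\n^i\overline Y$ of the last factor. On each graded piece, $\rho$ is a direct sum of shifts of $X\otimes_QK^Q\to X\otimes_Qk$. This map induces an isomorphism on $[U,-]$ for each matrix factorization $U$, and hence so does $\rho$. By the Yoneda lemma, $Z\cong V\otimes_k(Y\otimes_QL)$ in $\ds(R)$. So, up to shift, $Y$ is a direct summand of $Z$.

Now give $Z$ a second filtration. Let $Z^w$ be the sum of the submodules
\[
Q\otimes_kV\otimes_k\Lambda^j\otimes_k\n^i\overline Y\quad\text{with }2i+e-j\ge w.
\]
Then $Z^0=Z$ and $Z^{e+2n-1}=0$. The operators $d_X(x-y)-d_X(x)$ and $d_{\overline Y}$ map $Z^w$ into $Z^{w+2}$. The operators $(x_i-y_i)\iota_i$ and $g_i\theta_i$ map $Z^w$ into $Z^{w+1}$. Hence each $Z^w$ is a matrix factorization, and the differential of $Z^w/Z^{w+1}$ is $d_X(x)$. Each of these quotients is a finite direct sum of shifts of $X$, so $Z\in\langle X\rangle_{e+2n-1}$.
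\end{proof}

\begin{cor}\label{cor_hyp}
If $k$ has generation time $t$ in $\ds(R)$, then every nonzero object has generation time at most $e+2t$. If $\n^\ell\subseteq(f,\partial f/\partial x_1,\dots,\partial f/\partial x_e)$, then every nonzero object has generation time at most $e+4\ell-2$.
\end{cor}
\begin{proof}
The first assertion is Theorem \ref{add} with $n=t+1$. For the second, we recall why $t\le2\ell-1$; compare \cite{BFK2012,DT2015}. The $e+1$ elements $f,\partial f/\partial x_i$ annihilate every object $Y$. So $Y$ is a direct summand of $Y\otimes_QK'$, where $K'$ is their Koszul complex. This complex has two nonzero homology modules, both killed by $\n^\ell$. Hence $Y\in\langle Y\otimes_QK^Q\rangle_{2\ell}$. Finally, for reduced $Y$ the isomorphism $[-,Y\otimes_QK^Q]\cong[-,Y/\n Y]$ shows that $Y\otimes_QK^Q\in\langle k\rangle_1$.
\end{proof}

We close with the examples which prove the last assertion of Theorem \ref{int3}.

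\begin{prop}\label{sharp}
\begin{enumerate}[\rm(1)]
\item
If $f\in\n^4$, then $k\notin\langle X\rangle_e$ for some $X\ne0$. Thus $\dx(R)=e$.
\item
Let $e\ge2$, $f=x_1x_2^2$ and $X=R/(x_1)$. Then $Y=R/(x_1^n,x_2,\dots,x_e)$ belongs to $\langle k\rangle_n$ but not to $\langle X\rangle_{e+2n-3}$.
\end{enumerate}
\end{prop}
\begin{proof}
Call a morphism a {\em ghost} if it induces zero on $[X,-]$. By the ghost lemma, a composite of $m$ ghosts whose source lies in $\langle X\rangle_m$ is zero.

Let $I=\{1,\dots,e\}$ in (1) and $I=\{2,\dots,e\}$ in (2). Put $N=Q/(x_i\mid i\in I)$, and write $f=\sum_{i,j\in I}c_{ij}x_ix_j$. The module $N$ is represented by the Koszul factorization
\[
\Gamma=Q\otimes_k\Lambda(\theta_i\mid i\in I),\qquad d_\Gamma=\sum_{i\in I}x_i\iota_i+\sum_{i,j\in I}c_{ij}x_j\theta_i,
\]
through the augmentation $\Gamma\to N$; see \cite{D2011}. In particular, $[\Gamma,\Gamma]\cong[\Gamma,N]=\Hom_Q(\Gamma,N)$. The odd operators $\eta_i=\iota_i-\sum_jc_{ij}\theta_j$ anticommute with $d_\Gamma$. Let $\eta$ be their product over $i\in I$, in increasing order. Viewed in $\Hom_Q(\Gamma,N)$, it sends the top exterior monomial to $\pm1$.

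(1) Write $f$ as a sum of products of two elements of $\n^2$. The tensor product of the corresponding factorizations of rank one is a nonzero object $X$ with $d_X(X)\subseteq\n^2X$. Let $\phi:X\to\Gamma$ be a homogeneous cycle, and let $\phi_0,\phi_i:X\to Q$ be its components at $1$ and $\theta_i$. Then $\sum_ix_i\phi_i=\pm\phi_0d_X\equiv0$ modulo $\n^2$, so every $\phi_i$ is zero modulo $\n$. The image of $\eta_i\phi$ in $[X,k]$ is $\phi_i$ modulo $\n$. Hence every $\eta_i$ is a ghost. As $\eta\ne0$, we get $k\notin\langle X\rangle_e$.

(2) The module $Y$ has length $n$, so it lies in $\langle k\rangle_n$. Here $N=k[\![x_1]\!]$, and we take $c_{22}=x_1$ and all other $c_{ij}$ zero, so that $\eta_2^2=-x_1$. The object $X$ is the factorization $(x_1,x_2^2)$. As $x_1$ is injective on $N$, the homology $[X,N]$ is concentrated in one parity. Hence every $\eta_i$ is a ghost. The morphism
\[
\zeta=\eta_2^{2n-1}\eta_3\cdots\eta_e=\pm x_1^{n-1}\eta
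\]
is a composite of $e+2n-3$ ghosts, and it is not divisible by $x_1^n$ in $[\Gamma,\Gamma]$. The triangle $N\xrightarrow{x_1^n}N\to Y\xrightarrow{\delta}N[1]$ now shows that $\zeta[1]\delta\ne0$. Thus $Y\notin\langle X\rangle_{e+2n-3}$.
\end{proof}

\end{document}
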